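# The weak trace class endpoint for multiple operator integrals, and principal value trace formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$ and $\sum 1/p_l=1$ with $1<p_l<\infty$. We prove that the multiple operator integral of $f^{[n]}$ maps $S_{p_1}\times\dots\times S_{p_n}$ into the weak trace class whenever $f^{(n)}\in L^\infty$. This solves a problem of Caspers, Sukochev and Zanin, the higher-order form of the Nazarov–Peller conjecture. We then show that the spectral shift trace formula of every order holds at the same regularity, provided the trace is read as the sum of the eigenvalues in order of decreasing modulus. In particular, in this sense the Lifshits–Krein formula holds for every Lipschitz function.

## 1. Introduction

Let $\mathcal H$ be a separable Hilbert space and $S_p$ its Schatten classes. The weak trace class $S_{1,\infty}$ consists of the compact operators with $\|X\|_{1,\infty}=\sup_k k\,s_k(X)<\infty$, where $s_k(X)$ are the singular values.

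Write $f\in\mathrm{Lip}^n$ if $f\in C^{n-1}(\mathbb R)$ and $f^{(n-1)}$ is Lipschitz. These are exactly the functions with bounded $n$-th divided difference $f^{[n]}$. For such $f$, the function $f^{[n]}$ is continuous off the diagonal $\Delta=\{\lambda_0=\dots=\lambda_n\}$. On $\Delta$ we give it arbitrary Borel values bounded by $\|f^{(n)}\|_\infty$, and the usual values if $f\in C^n$.

For self-adjoint $A_0,\dots,A_n$ and a bounded Borel function $\varphi$, the multiple operator integral
$$T^{A_0,\dots,A_n}_\varphi(x_1,\dots,x_n)=\int\varphi(\lambda)\,dE_{A_0}(\lambda_0)\,x_1\,dE_{A_1}(\lambda_1)\cdots x_n\,dE_{A_n}(\lambda_n)$$
is defined for $x_l\in S_2$ [CLS]. It is extended to other ideals by continuity.

### The endpoint problem

Potapov, Skripka and Sukochev [PSS, Theorem 5.3] (see also [LS, Theorem 2.2]) proved that, for $g\in C^k$,
$$\|T_{g^{[k]}}(x_1,\dots,x_k)\|_q\le C\|g^{(k)}\|_\infty\prod_l\|x_l\|_{q_l},\qquad \frac1q=\sum_l\frac1{q_l},\quad 1<q,q_l<\infty. \tag{1.1}$$
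This fails at $q=1$ [Fa, CLPST, PSST]. In order one, Nazarov and Peller [NP] conjectured a substitute with target $S_{1,\infty}$, and Caspers, Potapov, Sukochev and Zanin [CPSZ] proved it.

Caspers, Sukochev and Zanin [CSZ, Problem 1] asked for which $f$, and which finite $p_l$ with $\sum 1/p_l=1$, the map $T_{f^{[n]}}$ is bounded from $S_{p_1}\times\dots\times S_{p_n}$ to $S_{1,\infty}$. Apart from classes of $f$ for which the $S_1$ bound already holds, the best results I know are these.

* The bound holds for $f(t)=|t|t^{n-1}$, and for $C^{n+1}$ functions equal to it outside $[-1,1]$ [CSZ].
* For general $f$, Caspers and Reimann [CR1, CR2] found the sharp growth $(q-1)^{-1}$ of the constant in (1.1) as $q\downarrow1$. By extrapolation, such growth gives only $\sum_{k\le N}s_k=O(\log N)$.
* Tian [Ti] recently proved the weak $(1,1)$ Hörmander–Mikhlin theorem for *linear* Schur multipliers.

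We answer the question completely: the bound holds whenever $f^{[n]}$ is bounded.

**Theorem A.** *Let $n\ge2$, $1<p_1,\dots,p_n<\infty$ and $\sum1/p_l=1$. There is $C=C(p_1,\dots,p_n)$ such that*
$$\big\|T^{A_0,\dots,A_n}_{f^{[n]}}(x_1,\dots,x_n)\big\|_{1,\infty}\le C\|f^{(n)}\|_\infty\prod_{l=1}^n\|x_l\|_{p_l}$$
*in each of the following settings.*

1. *$f\in\mathrm{Lip}^n$, the $A_l$ are self-adjoint in $\mathcal H$, and $x_l\in S_{p_l}$.*
2. *$f\in C^n$ with $f^{(n)}$ bounded, the $A_l$ are self-adjoint and affiliated with a semifinite von Neumann algebra $(\mathcal M,\tau)$, and $x_l\in L_{p_l}(\mathcal M)$. Here $T$ is the operator integral of [PSS], extended by continuity.*

### Trace formulae

Let $A$ be self-adjoint, $V=V^*\in S_n$ and $B=A+V$. Let $f\in\mathrm{Lip}^n$ have bounded derivatives of orders $1,\dots,n-1$. The Taylor remainder is
$$R_n(f)=f(B)-f(A)-\sum_{k=1}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(A+tV)\Big|_{t=0}.$$
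The derivatives exist in $S_n$ by [LS]. By theorems of Krein [Kr] for $n=1$, Koplienko [Ko] for $n=2$ and [PSS] for $n\ge3$, there is a spectral shift function $\eta_n\in L^1(\mathbb R)$ with
$$\operatorname{Tr}R_n(f)=\int f^{(n)}\eta_n,\qquad f\in C_c^\infty(\mathbb R). \tag{1.2}$$

The right side makes sense whenever $f^{(n)}\in L^\infty$. Krein asked whether, for $n=1$, the formula holds for all Lipschitz $f$. Farforovskaya [Fa] showed that $R_1(f)$ need not be of trace class. Peller [Pe] proved that the formula holds for all pairs exactly when $f$ is operator Lipschitz.

For $n\ge2$, (1.2) is known under hypotheses that force $R_n(f)\in S_1$ [AP, CLSS, CCGP]. Chattopadhyay, Coine, Giri and Pradhan [CCGP, Section 5] also treat all $n$ times differentiable $f$ with bounded $f^{(n)}$, but then with the trace of a different, cyclically rearranged operator on the left.

We show that the eigenvalues of the remainder itself always give the right answer. For a compact self-adjoint $X$, let $\lambda_1(X),\lambda_2(X),\dots$ be its nonzero eigenvalues, counted with multiplicity, in any order of non-increasing modulus, and padded with zeros.

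**Theorem B.** *Let $n\ge1$, and let $A,V,f$ be as above with $f$ real. Then $s_k(R_n(f))=o(1/k)$, and*
$$\lim_{N\to\infty}\sum_{k=1}^N\lambda_k(R_n(f))=\int_{\mathbb R}f^{(n)}(t)\,\eta_n(t)\,dt .$$
*Moreover,*
$$\|R_n(f)\|_{1,\infty}+\sup_N\Big|\sum_{k=1}^N\lambda_k(R_n(f))\Big|\le C_n\|f^{(n)}\|_\infty\|V\|_n^n .$$

To my knowledge, the eigenvalue formula is new for every $n$, including $n=1$. It implies that (1.2) holds for each individual triple $(A,V,f)$ for which $R_n(f)$ happens to be of trace class.

### Method and credits

The starting point is the idea of [CCGP]. There the remainder is written as $T_{f^{[n]}}^{A,B,A,\dots,A}(V,\dots,V)$, with equal outer operators. One factor is detached from the integral, so that the rest lies in a reflexive Schatten class. Rough $f$ are then reached by localization, perturbation identities and bounded pointwise approximation.

In [CCGP] the detaching is done under the trace. We do it under a martingale difference projection (formula (3.4)). We also replace the trace norm by a gauge that controls singular values and truncated traces together.

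Adjacent dyadic grids and tree filtrations were used for linear Schur multipliers in [Ti], and multilinear dyadic shifts on noncommutative $L_p$ in [DLMV]. Our use of Cuculescu's projections follows [Ra]. For $n=1$ the outer operators differ and another argument is needed. It uses a matrix version of the obstacle decomposition of [OSS], with an $L^1$ contraction in the style of [BrS], and Popov's theorem on rational approximation [Po].

Constants in $\lesssim$ depend only on $n$ and the exponents.

## 2. A gauge that controls truncated traces

Let $(\mathcal M,\tau)$ be semifinite, and let $\operatorname{rk}X$ be the trace of the support of $|X|$. The rank is subadditive and invariant under adjoints. Recall from [FK] that
$$\mu_t(X)=\inf\{\|X-F\|_\infty:\operatorname{rk}F\le t\},\qquad \|X\|_{1,\infty}=\sup_{t>0} t\mu_t(X).$$
We write $X_{>\varepsilon}=X\chi_{(\varepsilon,\infty)}(|X|)$. Then $\|X-X_{>\varepsilon}\|_\infty\le\varepsilon$, and for $p=1,2$,
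$$\operatorname{rk}X_{>\varepsilon}\le\varepsilon^{-p}\|X\|_p^p,\qquad \|X_{>\varepsilon}\|_1\le\varepsilon^{1-p}\|X\|_p^p. \tag{2.1}$$

**Definition.** Let $[\![X]\!]$ be the infimum of all $C$ such that, for every $t>0$, there is $F\in L_1(\mathcal M)$ with
$$\operatorname{rk}F\le t,\qquad\|X-F\|_\infty\le C/t,\qquad|\tau(F)|\le C.$$

Clearly $[\![cX]\!]=|c|\,[\![X]\!]$ and $[\![X^*]\!]=[\![X]\!]$.

**Lemma 2.1.**

* (a) $\|X\|_{1,\infty}\le[\![X]\!]\le\|X\|_1$.
* (b) *For finite sums,* $[\![\sum X_j]\!]^{1/2}\le\sum[\![X_j]\!]^{1/2}$.
* (c) *If $\|X_j-X\|_\infty\to0$, then $[\![X]\!]\le\liminf[\![X_j]\!]$.*
* (d) *If $X=eXe$ for a projection $e$, the gauge of $X$ in $e\mathcal Me$ lies between $[\![X]\!]$ and $2[\![X]\!]$.*

*Proof.* (a) The first inequality is immediate. For the second, take $F=X_{>\varepsilon}$ with $\varepsilon=\|X\|_1/t$.

(b) Let $C_j>[\![X_j]\!]$ and $s=\sum C_j^{1/2}$. Add approximants of the $X_j$ of ranks at most $tC_j^{1/2}/s$. The error is at most $s^2/t$, and the trace has modulus at most $\sum C_j\le s^2$.

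(c) For each $t$, use an approximant of an $X_j$ that is sufficiently close to $X$.

(d) The lower bound is trivial. For the upper bound, replace $F$ by $eFe$. The operator $e^\perp Fe^\perp=e^\perp(F-X)e^\perp$ has rank at most $t$ and norm at most $C/t$. Hence $|\tau(F)-\tau(eFe)|\le C$. ∎

For an operator $X$ on $\mathcal H$ and $c\in\mathbb C$, write $X\sim c$ if the following holds. For every $\delta>0$ and all sufficiently large $t$, there is $F$ with
$$\operatorname{rk}F\le t,\qquad\|X-F\|_\infty\le\delta/t,\qquad|\operatorname{Tr}F-c|\le\delta.$$

**Lemma 2.2.**

* (a) *If $X\in S_1$, then $X\sim\operatorname{Tr}X$.*
* (b) *If $X_j\sim c_j$, $[\![X-X_j]\!]\to0$ and $c_j\to c$, then $X\sim c$.*
* (c) *Let $X$ be compact and self-adjoint. Then $|\sum_{k\le N}\lambda_k(X)|\le4[\![X]\!]$ for all $N$. If $X\sim c$, then $k\,s_k(X)\to0$ and $\sum_{k\le N}\lambda_k(X)\to c$.*

*Proof.* For (a), truncate the Schmidt expansion and use $k\,s_k(X)\to0$. For (b), fix a large $j$ and add approximants of $X_j$ and $X-X_j$ of ranks at most $t/2$.

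For (c), suppose $\operatorname{rk}F\le N$ and $\|X-F\|_\infty\le\delta/N$. Then $s_{N+1}(X)\le\delta/N$. Let $P$ project onto the first $N$ eigenvectors of $X$, and let $Q$ project onto $\operatorname{ran}P+\operatorname{ran}F$. Then
$$\operatorname{Tr}F-\operatorname{Tr}PX=\operatorname{Tr}Q(F-X)+\operatorname{Tr}(Q-P)X .$$
Here $\operatorname{rk}Q\le2N$, $\operatorname{rk}(Q-P)\le N$ and $\|(Q-P)X\|_\infty\le s_{N+1}(X)$. So $|\operatorname{Tr}F-\sum_{k\le N}\lambda_k(X)|\le3\delta$, and all the assertions follow. ∎

Theorem B therefore reduces to
$$[\![R_n(f)]\!]\lesssim\|f^{(n)}\|_\infty\|V\|_n^n\qquad\text{and}\qquad R_n(f)\sim\int f^{(n)}\eta_n. \tag{2.2}$$

## 3. Martingale paraproducts

In Sections 3 and 4, $\tau$ is finite and all operators belong to $\mathcal M$. Let $\mathcal M_0\subset\dots\subset\mathcal M_m$ be von Neumann subalgebras with trace-preserving conditional expectations $E_k$. Put $d_k=E_k-E_{k-1}$ for $1\le k\le m$. With independent random signs $\omega_k$, set
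$$\|(z_k)\|_{R,p}=\Big(\mathbb E\Big\|\sum_k\omega_kz_k\Big\|_p^p\Big)^{1/p}.$$

We use four standard results.

**Burkholder's inequality** [JX]. If $2\le p<\infty$ and $y_k=d_ky_k$, then $\|\sum y_k\|_p$ is comparable to the maximum of
$$\Big(\sum\|y_k\|_p^p\Big)^{1/p},\qquad\Big\|\Big(\sum E_{k-1}(y_k^*y_k)\Big)^{1/2}\Big\|_p,\qquad\Big\|\Big(\sum E_{k-1}(y_ky_k^*)\Big)^{1/2}\Big\|_p.$$

**Stein's inequality** ([PX], combined with the Khintchine inequalities [LP]). If $1<p<\infty$, then $\|(E_kz_k)\|_{R,p}\lesssim\|(z_k)\|_{R,p}$.

**Khintchine's inequality in $L_1$** [LP]. One can write $z_k=u_k+v_k$ with
$$\Big\|\Big(\sum u_k^*u_k\Big)^{1/2}\Big\|_1+\Big\|\Big(\sum v_kv_k^*\Big)^{1/2}\Big\|_1\lesssim\|(z_k)\|_{R,1}.$$

**Cuculescu's projections** [Cu]. For $\sigma\ge0$ and $\varepsilon>0$ there are projections $q_0\ge\dots\ge q_m$ with $q_k\in\mathcal M_k$, $q_kE_k(\sigma)q_k\le\varepsilon$ and $\tau(1-q_m)\le\tau(\sigma)/\varepsilon$.

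**Lemma 3.1.** *Let $1<p<\infty$, and let $a_k,b_k$ be contractions in the centre of $\mathcal M_{k-1}$. Then $\|\sum_k a_k(d_kx)b_k\|_p\lesssim\|x\|_p$. In particular, $\|(d_kx)\|_{R,p}\lesssim\|x\|_p$.*

*Proof.* The $y_k=a_k(d_kx)b_k$ are martingale differences, and $\|y_k\|_p\le\|d_kx\|_p$. By centrality,
$$E_{k-1}(y_k^*y_k)\le b_k^*E_{k-1}(|d_kx|^2)b_k\le E_{k-1}(|d_kx|^2).$$
The same holds for the adjoints. Burkholder's inequality gives the case $p\ge2$. The adjoint map under trace duality has the same form, which gives the case $p<2$. ∎

**Lemma 3.2.** *For arbitrary $z_1,\dots,z_m$, we have $[\![\sum_kd_kz_k]\!]\lesssim\|(z_k)\|_{R,1}$.*

*Proof.* By Khintchine's inequality and invariance under adjoints, it suffices to prove $[\![\sum d_kz_k]\!]\le8$ when $\sigma=(\sum z_k^*z_k)^{1/2}$ satisfies $\tau(\sigma)\le1$.

Polar decomposition of the column $(z_k)$ gives $z_k=c_k\sigma$ with $\sum c_k^*c_k\le1$. Put $b=\sigma^{1/2}$ and $\beta_k=c_kb$. Then
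$$z_k=\beta_kb,\qquad\|b\|_2\le1,\qquad\sum\|\beta_k\|_2^2\le1.$$

Given $t>0$, let $\varepsilon=4/t$ and take Cuculescu's projections for $\sigma$. Write $\sum d_kz_k=X_0+X_1+X_2$, where
$$X_0=\sum d_k\big(z_k(1-q_{k-1})\big),\quad X_1=\sum d_k\big(z_k(q_{k-1}-q_k)\big),\quad X_2=\sum d_k(z_kq_k).$$

First, $\tau(X_0)=0$. Since $X_0=\sum(d_kz_k)(1-q_{k-1})$, we have $X_0q_m=0$, and so $\operatorname{rk}X_0\le1/\varepsilon$.

Next, the projections $q_{k-1}-q_k$ are mutually orthogonal. By Cauchy–Schwarz,
$$\|X_1\|_1\le2\sum\|\beta_k\|_2\,\|b(q_{k-1}-q_k)\|_2\le2.$$

Finally, for $u\in\mathcal M_k$,
$$\|bq_ku\|_2^2=\tau\big(u^*q_kE_k(\sigma)q_ku\big)\le\varepsilon\|u\|_2^2 .$$
Thus $|\tau(z_kq_ku)|\le\sqrt\varepsilon\,\|\beta_k\|_2\|u\|_2$, which means $\|E_k(z_kq_k)\|_2\le\sqrt\varepsilon\,\|\beta_k\|_2$. Orthogonality of martingale differences gives $\|X_2\|_2^2\le\varepsilon$.

Let $F=X_0+(X_1)_{>\varepsilon}+(X_2)_{>\varepsilon}$. By (2.1), $\operatorname{rk}F\le4/\varepsilon=t$ and $|\tau(F)|\le3$. The approximation error is at most $2\varepsilon=8/t$. ∎

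Fix $n\ge2$ and $p_1,\dots,p_n$ as in Theorem A. For a nonempty set $S\subset\{1,\dots,n\}$, define
$$\Pi_S(x_1,\dots,x_n)=\sum_{k=1}^m(D^1_kx_1)\cdots(D^n_kx_n),\qquad D_k^l=\begin{cases}d_k,&l\in S,\\E_{k-1},&l\notin S.\end{cases}$$

**Lemma 3.3.** *Let $\|x_l\|_{p_l}\le1$ for all $l$. If $|S|\ge2$, then $\|\Pi_S(x)\|_1\lesssim1$. If $|S|=1$, then $[\![\Pi_S(x)]\!]\lesssim1$.*

*Proof.* Let $1/r=1/p+1/q\le1$. For fixed signs $\theta_k$ we have $\sum\theta_kz_kw_k=\mathbb E\big(\sum\theta_k\omega_kz_k\big)\big(\sum\omega_kw_k\big)$. Hölder's inequality gives
$$\Big\|\sum\theta_kz_kw_k\Big\|_r\le\|(z_k)\|_{R,p}\|(w_k)\|_{R,q}, \tag{3.1}$$
and so the same bound holds for $\|(z_kw_k)\|_{R,r}$. It also gives
$$\|(z_kx)\|_{R,r},\ \|(xz_k)\|_{R,r}\le\|(z_k)\|_{R,p}\|x\|_q. \tag{3.2}$$

Let $I\subsetneq\{1,\dots,n\}$ be an interval meeting $S$. Let $w_k^I\in\mathcal M_k$ be the ordered product $\prod_{l\in I}D_k^lx_l$, and put $1/p_I=\sum_{l\in I}1/p_l$. Since $I$ is proper, $1<p_I<\infty$. We claim that
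$$\|(w_k^I)\|_{R,p_I}\lesssim1. \tag{3.3}$$

For a single point of $S$ this is Lemma 3.1. Now add one factor at a time. A factor $d_kx_l$ is handled by (3.1) and Lemma 3.1. For a factor $E_{k-1}x_l$ on the right, use
$$w_kE_{k-1}x_l=E_k(w_kx_l)-w_kd_kx_l\qquad(w_k\in\mathcal M_k),$$
together with Stein's inequality, (3.2) and (3.1). Factors on the left are treated symmetrically. This proves (3.3).

If $|S|\ge2$, split $\{1,\dots,n\}$ into two intervals that both meet $S$. Then apply (3.3), and (3.1) with $r=1$.

Let $S=\{i\}$ with $i<n$, and put $w_k=w_k^{\{1,\dots,n-1\}}$. The product $w_kE_{k-1}x_n$ is a martingale difference. Applying $d_k$ to the last displayed identity therefore gives
$$\Pi_S(x)=\sum_kd_k\big(w_kx_n-w_kd_kx_n\big). \tag{3.4}$$
By (3.1)–(3.3), the sequence in brackets has bounded $\|\cdot\|_{R,1}$ norm. Lemma 3.2 now applies. If $i=n$, detach $x_1$ on the left instead. ∎

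## 4. Tree symbols

Let $\Lambda$ be a finite set, and let $(P_\lambda)_{\lambda\in\Lambda}$ be projections in $\mathcal M$ with sum $1$. For $\varphi:\Lambda^{n+1}\to\mathbb C$, put
$$T_\varphi(x)=\sum_{\lambda\in\Lambda^{n+1}}\varphi(\lambda)P_{\lambda_0}x_1P_{\lambda_1}\cdots x_nP_{\lambda_n}.$$
Let $\|\varphi\|_\pi$ be the projective tensor norm. Its unit ball is the convex hull of the functions $\alpha_0(\lambda_0)\cdots\alpha_n(\lambda_n)$ with $|\alpha_l|\le1$.

Let $\mathcal P_0,\dots,\mathcal P_m$ be partitions of $\Lambda$, each refining the next. A *tree symbol* is a sum $\varphi=\sum_{k=1}^m\sum_{J\in\mathcal P_k}\varphi_{k,J}$ in which:

* (T1) $\varphi_{k,J}$ is supported in $J^{n+1}$, and $\|\varphi_{k,J}\|_\pi\le1$;
* (T2) $\varphi_{k,J}$ is constant on $I_0\times\dots\times I_n$ for all $I_0,\dots,I_n\in\mathcal P_{k-1}$;
* (T3) $\varphi_{k,J}$ vanishes on $I^{n+1}$ for all $I\in\mathcal P_{k-1}$.

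The next bound does not depend on the depth or the branching of the tree.

**Lemma 4.1.** *If $\varphi$ is a tree symbol, then $[\![T_\varphi(x)]\!]\lesssim\prod\|x_l\|_{p_l}$.*

*Proof.* Put $P_J=\sum_{\lambda\in J}P_\lambda$. Use the filtration
$$\mathcal M_k=\bigoplus_{J\in\mathcal P_k}P_J\mathcal MP_J,\qquad E_kx=\sum_{J\in\mathcal P_k}P_JxP_J.$$

By (T1), on a common finite probability space we can write
$$\varphi_{k,J}=\mathbb E\,\alpha_{0,k,J}\otimes\dots\otimes\alpha_{n,k,J},$$
where the random functions $\alpha_{l,k,J}$ are supported in $J$ and bounded by $1$. By (T2) we may take them constant on the cells of $\mathcal P_{k-1}$: evaluate each at a fixed representative of every cell. Then
$$a_{l,k}=\sum_{J\in\mathcal P_k}\sum_{\lambda\in J}\alpha_{l,k,J}(\lambda)P_\lambda$$
is a contraction in the centre of $\mathcal M_{k-1}$, and
$$T_\varphi(x)=\mathbb E\sum_ka_{0,k}(E_kx_1)a_{1,k}\cdots(E_kx_n)a_{n,k}.$$

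Substitute $E_k=E_{k-1}+d_k$ in each position. This gives $T_\varphi(x)=\sum_SX_S$, where $S$ is the set of positions in which $d_k$ is chosen. By (T3), $X_\emptyset=0$.

Let $S\ne\emptyset$. Every $a_{j,k}$ commutes with every $E_{k-1}x_l$, so it can be moved next to a factor $d_kx_l$. Hence $X_S=\mathbb E\,\Pi_S(\tilde x_1,\dots,\tilde x_n)$. Here $\tilde x_l=x_l$ for $l\notin S$, while for $l\in S$ the operator $\tilde x_l$ is a random transform of $x_l$ of the kind in Lemma 3.1. In particular, $\|\tilde x_l\|_{p_l}\lesssim\|x_l\|_{p_l}$.

If $|S|\ge2$, average the $L_1$ bound of Lemma 3.3. If $S=\{i\}$, only one argument is random. Then $X_S=\Pi_S(x_1,\dots,\mathbb E\tilde x_i,\dots,x_n)$, and Lemma 3.3 applies directly. Thus the non-convex gauge is never averaged. Sum over $S$ using Lemma 2.1(a),(b). ∎

## 5. Proof of Theorem A

**Lemma 5.1.** *Let $f\in\mathrm{Lip}^n$ with $\|f^{(n)}\|_\infty\le1$, and let $\Lambda\subset\mathbb R$ be finite. Put $\varphi=f^{[n]}$ off $\Delta$ and $\varphi=0$ on $\Delta$. Then, pointwise on $\Lambda^{n+1}$,*
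$$\varphi=C_n\sum_{r=1}^\infty2^{-r/4}\sum_{\nu=1}^{2r}\psi_{r,\nu},$$
*where each $\psi_{r,\nu}$ is a tree symbol.*

*Proof.* Let $\mathcal A$ be the space of functions $\Phi(u)=\int e^{i\xi\cdot u}d\mu(\xi)$ on $\mathbb R^{n+1}$ with finite norm $\int(1+|\xi|)^{1/4}d|\mu|(\xi)$. It is a Banach algebra containing $C_c^\infty$. Translations are isometric on it, and each dilation is bounded.

*Step 1: a Whitney decomposition.* Choose $\zeta\in C_c^\infty(\mathbb R)$ with $\sum_{j\in\mathbb Z}\zeta(s-j)=1$. Choose $\rho\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with $\sum_{k\in\mathbb Z}\rho(2^{-k}v)=1$ for $v\neq0$. Write $\rho=\sum_{i=1}^n\rho_i$ with $\rho_i\in C_c^\infty(\{v_i\ne0\})$, and set
$$\theta_i(u)=\zeta(u_0)\rho_i(u_1-u_0,\dots,u_n-u_0),\qquad\theta=\sum_i\theta_i.$$
These functions are supported in a cube $[-L,L]^{n+1}$. With $\mathbf 1=(1,\dots,1)$, we have
$$\varphi(\lambda)=\sum_{k,j\in\mathbb Z}\Phi_{k,j}(2^{-k}\lambda-j\mathbf 1),\qquad\Phi_{k,j}(u)=\theta(u)\,\varphi\big(2^k(u+j\mathbf 1)\big).$$
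We claim that
$$\sup_{k,j}\|\Phi_{k,j}\|_{\mathcal A}\lesssim1. \tag{5.1}$$

Start with the function $s\mapsto2^{-kn}f(2^k(s+j))$. Subtract its Taylor polynomial of degree $n-1$ at $0$, and multiply by a fixed smooth cutoff equal to $1$ near $[-L,L]$. Call the result $g$. Then $\Phi_{k,j}=\theta g^{[n]}$, and $\|g^{(n-1)}\|_{L^2}+\|g^{(n)}\|_{L^2}\lesssim1$.

By Plancherel and Cauchy–Schwarz,
$$g^{(n-1)}(s)=\int\gamma(t)e^{its}dt,\qquad\int(1+|t|)^{1/4}|\gamma(t)|\,dt\lesssim1.$$
The Hermite–Genocchi formula expresses $g^{[n-1]}(v)$ as the integral of $g^{(n-1)}(s\cdot v)$ over the simplex $\{s_l\ge0,\ \sum s_l=1\}$. Hence $g^{[n-1]}$, viewed as a function of any $n$ of the $n+1$ variables, has $\mathcal A$-norm $\lesssim1$. Finally,
$$\theta_i(u)g^{[n]}(u)=\frac{\theta_i(u)}{u_i-u_0}\Big(g^{[n-1]}\big((u_l)_{l\ne0}\big)-g^{[n-1]}\big((u_l)_{l\ne i}\big)\Big),$$
and the first factor is a fixed function in $C_c^\infty$. This proves (5.1).

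*Step 2: two dyadic grids.* For $\alpha\in\{0,1/3\}$, consider the nested grid
$$\mathcal D^\alpha=\{2^k([0,1)+j+(-1)^k\alpha):k,j\in\mathbb Z\}.$$
At scale $2^k$, any two distinct endpoints from these grids are at least $2^k/3$ apart. So every closed interval of length less than $2^k/3$ lies in an interval of length $2^k$ from one of the grids.

Fix an integer $c\ge0$ with $2^c>6L$. Only finitely many pairs $(k,j)$ contribute on $\Lambda^{n+1}$. Assign each of them to a grid interval $J\supset[2^k(j-L),2^k(j+L)]$ of length $2^{k+c}$. Each $J$ receives at most $2^c$ pairs.

Grouping the terms gives a finite sum $\varphi=\sum_J\varphi_J$ on $\Lambda^{n+1}$. Each $\varphi_J$ is continuous on $\mathbb R^{n+1}$, is supported in $J^{n+1}$, and vanishes on $\Delta$. By (5.1),
$$\varphi_J(\lambda)=\int e^{i\xi\cdot\lambda/|J|}d\mu_J(\xi),\qquad\int(1+|\xi|)^{1/4}d|\mu_J|(\xi)\lesssim1.$$

*Step 3: step functions.* For $s\in J$ and $r\ge0$, let $\pi_rs$ be the left endpoint of the dyadic subinterval of $J$ of length $2^{-r}|J|$ containing $s$. Put
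$$\varphi_{J,r}(\lambda)=\varphi_J(\pi_r\lambda_0,\dots,\pi_r\lambda_n)$$
on $J^{n+1}$, and $\varphi_{J,r}=0$ elsewhere. Then $\varphi_{J,0}=0$ and $\varphi_{J,r}\to\varphi_J$ pointwise.

For $r\ge1$, the difference $\varphi_{J,r}-\varphi_{J,r-1}$ is constant on products of grid intervals of length $2^{-r}|J|$. It vanishes on $I^{n+1}$ for every such interval $I$, because $\varphi_J$ vanishes on $\Delta$. Since $|\pi_rs-\pi_{r-1}s|\le2^{-r}|J|$, telescoping the product of exponentials gives
$$\|\varphi_{J,r}-\varphi_{J,r-1}\|_\pi\le\int\min\Big(2,\,2^{-r}\sum_l|\xi_l|\Big)d|\mu_J|(\xi)\le C_n2^{-r/4}.$$

For fixed $r$, split the intervals $J$ into $2r$ classes, according to their grid and the residue of $\log_2|J|$ modulo $r$. Over one class, the sum of the differences is $C_n2^{-r/4}$ times a tree symbol. The partitions are those induced on $\Lambda$ by every $r$-th generation of the grid, over a finite range of scales. ∎

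**Proposition 5.2.** *Let $(\mathcal M,\tau)$ be semifinite and $\Lambda\subset\mathbb R$ finite. For $0\le l\le n$, let $(P^l_\lambda)_{\lambda\in\Lambda}$ be mutually orthogonal projections. Let $\varphi=f^{[n]}$ off $\Delta$, where $f\in\mathrm{Lip}^n$ and $\|f^{(n)}\|_\infty\le1$, and let $|\varphi|\le1$ on $\Delta$. For $\|x_l\|_{p_l}\le1$, put*
$$X=\sum_{\lambda\in\Lambda^{n+1}}\varphi(\lambda)P^0_{\lambda_0}x_1P^1_{\lambda_1}\cdots x_nP^n_{\lambda_n}. \tag{5.2}$$
*Then $\|X\|_{1,\infty}\lesssim1$. If $P^0_\lambda=P^n_\lambda$ for all $\lambda$, then $[\![X]\!]\lesssim1$.*

*Proof.* First consider the setting of Section 4. The part of $X$ coming from $\Delta$ is a contraction times $(Ex_1)\cdots(Ex_n)$, where $Ex=\sum P_\lambda xP_\lambda$. Its $L_1$ norm is at most $1$. For the rest of $X$, Lemma 5.1 gives a series that converges in operator norm. By Lemmas 4.1 and 2.1,
$$[\![X]\!]^{1/2}\lesssim1+\sum_{r\ge1}2r\,2^{-r/8}\lesssim1.$$

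Next let $\mathcal M$ be semifinite, still with a single family $(P_\lambda)$, and let $P=\sum P_\lambda$. Take nets of $\tau$-finite projections $e_\lambda\uparrow P_\lambda$, and put $e=\sum e_\lambda$. The first case, applied in $e\mathcal Me$, covers arguments $x_l\in e\mathcal Me$. Such arguments are dense in $PL_{p_l}(\mathcal M)P$. The finite sum $X$ depends only on the $Px_lP$, and does so continuously in $L_1$. Lemma 2.1 therefore gives $[\![X]\!]\lesssim1$.

For different families, work in $\mathcal M\otimes M_{n+1}$ with projections $\sum_lP^l_\lambda\otimes e_{ll}$ and arguments $x_l\otimes e_{l-1,l}$. The output is $X\otimes e_{0n}$, so $\|X\|_{1,\infty}\lesssim1$. If $P^0=P^n$, do the same in $\mathcal M\otimes M_n$ with indices modulo $n$. The output is then $X\otimes e_{00}$, and Lemma 2.1(d) applies. ∎

**Proof of Theorem A.** We may assume $\|f^{(n)}\|_\infty\le1$.

(1) By density, assume $x_l\in S_2\cap S_{p_l}$. Write $f^{[n]}=\varphi+h(\lambda_0)1_\Delta$, with $\varphi$ as in Lemma 5.1 and $|h|\le1$. Then $T_{f^{[n]}}=T_\varphi+h(A_0)T_{1_\Delta}$.

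For $\psi\in\{\varphi,1_\Delta\}$, the step functions
$$\psi_m(\lambda)=\psi\big(\lfloor m\lambda_0\rfloor/m,\dots,\lfloor m\lambda_n\rfloor/m\big)\,1_{[-m,m)^{n+1}}(\lambda)$$
converge to $\psi$ boundedly at every point. By weak\* continuity in the symbol [CLS], $T_{\psi_m}(x)\to T_\psi(x)$ weakly in $S_2$.

Each $T_{\psi_m}(x)$ has the form (5.2), with $f=0$ in the case $\psi=1_\Delta$. Singular values are lower semicontinuous under weak convergence, because $s_k(X)=\sup_Ps_k(PXP)$ over finite rank projections $P$. So Proposition 5.2 gives the result.

(2) For $x_l\in L_{p_l}\cap L_{2p_l}$, the operator integral is by definition an iterated $L_2$-limit of sums (5.2), with $P^l_\lambda=\chi_{[\lambda,\lambda+1/m)}(A_l)$. See [PSS, Definition 3.1 and Theorem 5.3] and [PSTZ, Theorem 25]. Since $\mu_t$ is lower semicontinuous under convergence in measure [FK, Lemma 3.4], the bound passes to the limit. Such arguments are dense. ∎

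## 6. Proof of Theorem B for $n\ge2$

We use the following standard facts; see [PSS, LS, CCGP]. For $f$ as in Theorem B,
$$R_n(f)=T^{A,B}_{f^{[1]}}(V)-\sum_{k=1}^{n-1}T^{A,\dots,A}_{f^{[k]}}(V,\dots,V). \tag{6.1}$$
For $g\in C_c^\infty(\mathbb R)$, put $U_g=T^{A,B,A,\dots,A}_{g^{[n]}}$. The perturbation formula gives
$$R_n(g)=U_g(V,\dots,V)\in S_1.$$
For such $g$ and $1/q=\sum1/q_l\le1$, the Fourier integral representation of $T_{g^{[k]}}$ gives
$$\|T_{g^{[k]}}(x_1,\dots,x_k)\|_q\lesssim\big(\|g^{(k)}\|_{L^2}+\|g^{(k+1)}\|_{L^2}\big)\prod\|x_l\|_{q_l}. \tag{6.2}$$

The two outer operators in $U_g$ are equal. So $U_g(x)$ is an iterated norm limit of sums (5.2) with $P^0=P^n$. Proposition 5.2 and Lemma 2.1(c) give
$$[\![U_g(x_1,\dots,x_n)]\!]\lesssim\|g^{(n)}\|_\infty\prod\|x_l\|_n. \tag{6.3}$$

**Lemma 6.1.** *Let $K$ be a compact interval, $P=\chi_K(A)$ and $Q=\chi_K(B)$. Then $PVQ$ lies in the $S_n$-closure of $\{Ay-yB:y\in PS_nQ\}$.*

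*Proof.* In these expressions $A$ and $B$ act as the bounded operators $A_K=AP$ and $B_K=BQ$. Note that $PVQ=(PQ)B_K-A_K(PQ)$.

Let $z\in QS_{n/(n-1)}P$ annihilate the given subspace under trace duality. Then $zA_K=B_Kz$, so $|z|$ commutes with $A_K$. The finite rank operators $z_{>\varepsilon}$ therefore also satisfy $z_{>\varepsilon}A_K=B_Kz_{>\varepsilon}$. By cyclicity of the trace, $\operatorname{Tr}(z_{>\varepsilon}PVQ)=0$. Let $\varepsilon\to0$ and apply the Hahn–Banach theorem. ∎

Let $f_j(s)=\vartheta(s/j)\,(f*\varrho_j)(s)$. Here $\varrho_j$ is a standard mollifier, and $\vartheta\in C_c^\infty$ satisfies $0\le\vartheta\le1$ and $\vartheta=1$ near $0$. Since $f$ grows at most linearly and $n\geq2$, Leibniz' rule shows that:

* $f_j^{(k)}\to f^{(k)}$ locally uniformly for $0\le k<n$, and $f_j^{(n)}\to f^{(n)}$ almost everywhere;
* $\sup_j\|f_j^{(k)}\|_\infty<\infty$ for $1\le k\le n$, and $\limsup_j\|f_j^{(n)}\|_\infty\le\|f^{(n)}\|_\infty$.

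Call the arguments of $T^{A_0,\dots,A_k}_{g^{[k]}}$ *localized to $K$* if $x_l=\chi_K(A_{l-1})x_l\chi_K(A_l)$ for all $l$. On such arguments, $g$ can be replaced by $\kappa g$ for any $\kappa\in C_c^\infty$ equal to $1$ near $K$.

**Step 1: $R_n(f_j)\to R_n(f)$ in operator norm.** Let $1\le k<n$. By (1.1), the maps $T_{(f-f_j)^{[k]}}:S_n\times\dots\times S_n\to S_{n/k}$ are uniformly bounded. On localized arguments they tend to zero, by (1.1) and because $\|(\kappa(f-f_j))^{(k)}\|_\infty\to0$. Localized arguments are dense, so the maps tend to zero pointwise. Now use (6.1).

**Step 2: $[\![R_n(f_i)-R_n(f_j)]\!]\to0$ as $i,j\to\infty$.** Fix $0<\delta<1$. By Lemma 6.1, we can choose $K$ and $y\in PS_nQ$ so that
$$x_1=Ay-yB,\qquad x_2=QVP,\qquad x_l=PVP\quad(3\le l\le n)$$
are all within $\delta$ of $V$ in $S_n$. These arguments are localized to $K$. Put $h=\kappa(f_i-f_j)$. By multilinearity, (6.3) and Lemma 2.1(b),
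$$[\![R_n(f_i)-R_n(f_j)-U_h(x_1,\dots,x_n)]\!]\le M\delta,$$
where $M$ does not depend on $i$, $j$ or $\delta$.

The identity
$$(\lambda_0-\lambda_1)h^{[n]}(\lambda)=h^{[n-1]}(\lambda_0,\lambda_2,\dots,\lambda_n)-h^{[n-1]}(\lambda_1,\dots,\lambda_n)$$
gives
$$U_h(x_1,\dots,x_n)=T^{A,\dots,A}_{h^{[n-1]}}(yx_2,x_3,\dots,x_n)-y\,T^{B,A,\dots,A}_{h^{[n-1]}}(x_2,\dots,x_n).$$
By (6.2) and Hölder's inequality,
$$\|U_h(x_1,\dots,x_n)\|_1\lesssim\big(\|h^{(n-1)}\|_{L^2}+\|h^{(n)}\|_{L^2}\big)\|y\|_n\prod_{l\ge2}\|x_l\|_n.$$
The right side tends to zero as $i,j\to\infty$, by dominated convergence. Hence $\limsup[\![R_n(f_i)-R_n(f_j)]\!]\le M\delta$, and $\delta$ was arbitrary.

**Step 3: conclusion.** By Step 1, Lemma 2.1(c) and (6.3),
$$[\![R_n(f)]\!]\le\liminf_j[\![R_n(f_j)]\!]\lesssim\|f^{(n)}\|_\infty\|V\|_n^n.$$
Steps 1 and 2, with Lemma 2.1(c), also give $[\![R_n(f)-R_n(f_j)]\!]\to0$. By (1.2) and dominated convergence,
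$$\operatorname{Tr}R_n(f_j)=\int f_j^{(n)}\eta_n\longrightarrow\int f^{(n)}\eta_n.$$
Lemma 2.2(a),(b) now gives $R_n(f)\sim\int f^{(n)}\eta_n$. This proves (2.2). ∎

## 7. Proof of Theorem B for $n=1$

### A matrix obstacle problem

**Lemma 7.1.** *Let $A,B$ be Hermitian matrices with disjoint spectra and $\|B-A\|_1\le1$. Put $\partial y=By-yA$. For every $\varepsilon>0$ there is a contraction $S$ with*
$$\operatorname{rk}(1-S)\le4/\varepsilon,\qquad\|\partial S\|_1\le2,\qquad\|\partial S\|_2^2\le4\varepsilon.$$

*Proof.* The map $\partial$ is invertible, and it is self-adjoint for the Hilbert–Schmidt inner product. Put $V=B-A=\partial1$. For $\kappa>0$, the function
$$y\mapsto\tfrac12\|\partial y\|_2^2+\varepsilon\operatorname{Tr}(\kappa^2+y^*y)^{1/2}-\operatorname{Re}\operatorname{Tr}(Vy)$$
on complex matrices is smooth and coercive. At a minimum point,
$$\partial^2y+g=V,\qquad\text{where } g=\varepsilon y(\kappa^2+y^*y)^{-1/2}. \tag{7.1}$$

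Clearly $\|g\|_\infty\le\varepsilon$. We claim that $\|g\|_1\le1$. Write
$$H=\begin{pmatrix}B&0\\0&A\end{pmatrix},\qquad\hat y=\begin{pmatrix}0&y\\y^*&0\end{pmatrix},\qquad\text{so that}\qquad[H,\hat y]=\begin{pmatrix}0&\partial y\\-(\partial y)^*&0\end{pmatrix}.$$
Let $y=u|y|$ be the polar decomposition. Then $\hat u=\operatorname{sgn}\hat y$. In an eigenbasis of $\hat y$, with eigenvalues $y_i$,
$$2\operatorname{Re}\langle\partial y,\partial u\rangle=\langle[H,\hat y],[H,\hat u]\rangle=\sum_{i,j}|H_{ij}|^2(y_i-y_j)(\operatorname{sgn}y_i-\operatorname{sgn}y_j)\ge0.$$
Pairing (7.1) with $u$ now gives $\|g\|_1=\langle g,u\rangle\le\operatorname{Re}\langle V,u\rangle\le1$.

Since $y=\partial^{-2}(V-g)$ stays bounded as $\kappa\to0$, the pairs $(y,g)$ converge along a subsequence. Denote the limit again by $(y,g)$. It satisfies $\partial^2y+g=V$, $\|g\|_1\le1$ and $\|g\|_\infty\le\varepsilon$. By (7.1), each nonzero singular value of the limit $y$ yields a singular value of $g$ equal to $\varepsilon$. Thus $\operatorname{rk}y\le1/\varepsilon$.

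Put $w=\partial y$ and $G=1-w$. Then $\operatorname{rk}w\le2/\varepsilon$ and $\partial G=g$. Define
$$S=2G(1+G^*G)^{-1}.$$
This is a contraction. It acts as the identity on $\ker w\cap\ker w^*$, so $\operatorname{rk}(1-S)\le4/\varepsilon$.

Finally, $\hat S=(\hat G+i)^{-1}+(\hat G-i)^{-1}$, and
$$[H,(\hat G\pm i)^{-1}]=-(\hat G\pm i)^{-1}[H,\hat G](\hat G\pm i)^{-1}.$$
Hence $\|\partial S\|_p\le2\|g\|_p$ for $p=1,2$. Since $\|g\|_2^2\le\varepsilon$, the lemma follows. ∎

**Proposition 7.2.** *Let $A,B$ be self-adjoint with $V=B-A\in S_1$, and let $f$ be real and Lipschitz. Then*
$$[\![f(B)-f(A)]\!]\le24\,\|f'\|_\infty\|V\|_1.$$

*Proof.* First let $A,B$ be matrices. By a small scalar shift of $B$ and Lemma 2.1(c), we may assume that their spectra are disjoint. By scaling, we may assume $\|f'\|_\infty\le1$ and $\|V\|_1\le1$.

Given $t>0$, put $\varepsilon=12/t$ and $h(s)=\frac1{2\varepsilon}\int_{s-\varepsilon}^{s+\varepsilon}f$. Then
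$$\|f-h\|_\infty\le\varepsilon/2,\qquad\|h'\|_\infty\le1,\qquad\|h''\|_\infty\le1/\varepsilon.$$
Take $S$ from Lemma 7.1 and put $W=1-S$. Decompose
$$h(B)-h(A)=F_0+Z,\qquad F_0=h(B)W-Wh(A),\qquad Z=h(B)S-Sh(A).$$
We have $\operatorname{rk}F_0\le8/\varepsilon$ and $\|W\|_2\le4/\sqrt\varepsilon$.

Let $(S_{ij})$ be the matrix of $S$, with rows taken in an eigenbasis of $B$ and columns in an eigenbasis of $A$. Denote the eigenvalues by $b_i$ and $a_j$. Then
$$Z_{ij}=(h(b_i)-h(a_j))S_{ij},\qquad(\partial S)_{ij}=(b_i-a_j)S_{ij}.$$
It follows that $\|Z\|_2^2\le4\varepsilon$, and so $|\operatorname{Tr}ZW^*|\le8$. By Taylor's formula,
$$|\operatorname{Tr}ZS^*|=\Big|\sum_{i,j}(h(b_i)-h(a_j))|S_{ij}|^2\Big|\le\big|\operatorname{Tr}\big((\partial S)h'(A)S^*\big)\big|+\frac{\|\partial S\|_2^2}{2\varepsilon}\le4.$$
Thus $|\operatorname{Tr}Z|\le12$. Also,
$$|\operatorname{Tr}(h(B)-h(A))|=\Big|\int_0^1\operatorname{Tr}\big(h'(A+sV)V\big)\,ds\Big|\le1.$$
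Therefore $|\operatorname{Tr}F_0|\le13$.

Let $F=F_0+Z_{>\varepsilon}$. By (2.1), $\operatorname{rk}F\le12/\varepsilon=t$ and $|\operatorname{Tr}F|\le17$. Moreover $\|f(B)-f(A)-F\|_\infty\le2\varepsilon=24/t$. This proves the matrix case.

In general, the Weyl–von Neumann theorem gives self-adjoint operators $A_m$, each with an orthonormal eigenbasis, such that $\|A_m-A\|_2\to0$. Choose projections $P_m$, each spanned by finitely many eigenvectors of $A_m$, such that $V_m=P_mVP_m\to V$ in $S_2$.

The operator $f(A_m+V_m)-f(A_m)$ is supported on $P_m\mathcal H$, so the matrix case applies to it, and $\|V_m\|_1\le\|V\|_1$. It converges to $f(B)-f(A)$ in $S_2$, by the estimate $\|f(C)-f(C')\|_2\le\|f'\|_\infty\|C-C'\|_2$ of [BS]. Apply Lemma 2.1(c). ∎

### The limit of the eigenvalue sums

It remains to prove $f(B)-f(A)\sim\int f'\xi$, where $\xi=\eta_1$. We use two classical results.

**Properties of $\xi$** ([Kr]; [Ya, Chapter 8]). For fixed $A$, we have $\|\xi_{A+V,A}-\xi_{A+V',A}\|_{L^1}\le\|V-V'\|_1$. Also $|\xi|\le\operatorname{rk}V$ almost everywhere, and $\xi$ vanishes outside any interval containing both spectra.

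**Popov's theorem** ([Po]; [PP, Chapter 10]). Let $f$ be real and Lipschitz on a compact interval $I$. There are real rational functions $\rho_N$ of degree at most $N$, without poles on $I$, such that
$$e_N:=\sup_I|f-\rho_N|=o(1/N).$$

Such approximants automatically satisfy $\rho_N'\to f'$ in $L^1(I)$. Indeed, let $\pi$ be a real polynomial of degree $d$. The function $\rho_N-\pi$ has at most $2(N+d)$ intervals of monotonicity in $I$. Comparing it with $f-\pi$ at their endpoints gives
$$\|\rho_N'-\pi'\|_{L^1(I)}\le\|f'-\pi'\|_{L^1(I)}+4(N+d)e_N.$$
Hence $\limsup_N\|\rho_N'-f'\|_{L^1(I)}\le2\|f'-\pi'\|_{L^1(I)}$, and the right side can be made arbitrarily small.

Suppose first that $A$ is bounded and that $V$ has finite rank $r\ge1$. Let $I$ contain both spectra, and put $F_N=\rho_N(B)-\rho_N(A)$. Write $\rho_N=p/q$ in lowest terms, and expand
$$p(b)q(a)-q(b)p(a)=(b-a)\sum_{0\le i,j<N}c_{ij}b^ia^j.$$
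Then $q(B)F_Nq(A)=\sum_{i,j}c_{ij}B^iVA^j$, so $\operatorname{rk}F_N\le Nr$. Also
$$\|f(B)-f(A)-F_N\|_\infty\le2e_N=o(1/N),\qquad\operatorname{Tr}F_N=\int\rho_N'\,\xi\longrightarrow\int f'\xi,$$
where the last limit uses the boundedness of $\xi$. Taking $N=\lfloor t/r\rfloor$ shows that $f(B)-f(A)\sim\int f'\xi$.

In general, choose self-adjoint finite rank operators $V_m$, supported on $\chi_{[-m,m]}(A)\mathcal H$, with $\|V-V_m\|_1\to0$. The pair $(A+V_m,A)$ is the direct sum of a bounded pair and a pair of equal operators. So
$$f(A+V_m)-f(A)\sim\int f'\,\xi_{A+V_m,A}.$$
These integrals converge to $\int f'\xi$. By Proposition 7.2, $[\![f(B)-f(A+V_m)]\!]\to0$. Lemma 2.2(b) gives $f(B)-f(A)\sim\int f'\xi$. This proves (2.2) for $n=1$ and completes the proof of Theorem B. ∎

## References

[AP] A. B. Aleksandrov, V. V. Peller, Trace formulae for perturbations of class $S_m$, *J. Spectr. Theory* 1 (2011).

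[BS] M. Sh. Birman, M. Z. Solomyak, Double operator integrals in a Hilbert space, *Integral Equations Operator Theory* 47 (2003).

[BrS] H. Brezis, W. A. Strauss, Semi-linear second-order elliptic equations in $L^1$, *J. Math. Soc. Japan* 25 (1973).

[CCGP] A. Chattopadhyay, C. Coine, S. Giri, C. Pradhan, Noncommutative $L_p$-differentiability and trace formulae, arXiv:2602.10694.

[CLPST] C. Coine, C. Le Merdy, D. Potapov, F. Sukochev, A. Tomskova, Resolution of Peller's problem concerning Koplienko–Neidhardt trace formulae, *Proc. Lond. Math. Soc.* 113 (2016).

[CLS] C. Coine, C. Le Merdy, F. Sukochev, When do triple operator integrals take value in the trace class?, *Ann. Inst. Fourier* 71 (2021).

[CLSS] C. Coine, C. Le Merdy, A. Skripka, F. Sukochev, Higher order $S^2$-differentiability and application to Koplienko trace formula, *J. Funct. Anal.* 276 (2019).

[CPSZ] M. Caspers, D. Potapov, F. Sukochev, D. Zanin, Weak type commutator and Lipschitz estimates: resolution of the Nazarov–Peller conjecture, *Amer. J. Math.* 141 (2019).

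[CR1] M. Caspers, J. Reimann, On the best constants of Schur multipliers of second order divided difference functions, arXiv:2405.00464.

[CR2] M. Caspers, J. Reimann, On the best constants of Schur multipliers of higher order divided difference functions, arXiv:2511.06616.

[CSZ] M. Caspers, F. Sukochev, D. Zanin, Weak $(1,1)$ estimates for multiple operator integrals and generalized absolute value functions, *Israel J. Math.* 244 (2021); arXiv:2004.02145.

[Cu] I. Cuculescu, Martingales on von Neumann algebras, *J. Multivariate Anal.* 1 (1971).

[DLMV] F. Di Plinio, K. Li, H. Martikainen, E. Vuorinen, Multilinear singular integrals on non-commutative $L^p$ spaces, *Math. Ann.* 378 (2020).

[Fa] Yu. B. Farforovskaya, An example of a Lipschitz function of self-adjoint operators that yields a non-nuclear increment under a nuclear perturbation, *Zap. Nauchn. Sem. LOMI* 30 (1972).

[FK] T. Fack, H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, *Pacific J. Math.* 123 (1986).

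[JX] M. Junge, Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, *Ann. Probab.* 31 (2003).

[Ko] L. S. Koplienko, The trace formula for perturbations of nonnuclear type, *Sibirsk. Mat. Zh.* 25 (1984).

[Kr] M. G. Krein, On the trace formula in perturbation theory, *Mat. Sbornik* 33 (1953).

[LP] F. Lust-Piquard, G. Pisier, Non commutative Khintchine and Paley inequalities, *Ark. Mat.* 29 (1991).

[LS] C. Le Merdy, A. Skripka, Higher order differentiability of operator functions in Schatten norms, *J. Inst. Math. Jussieu* 19 (2020).

[NP] F. Nazarov, V. Peller, Lipschitz functions of perturbed operators, *C. R. Math. Acad. Sci. Paris* 347 (2009).

[OSS] Ouyang, Spector, Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$, arXiv:2608.18068.

[Pe] V. V. Peller, The Lifshits–Krein trace formula and operator Lipschitz functions, *Proc. Amer. Math. Soc.* 144 (2016).

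[Po] V. A. Popov, Uniform rational approximation of the class $V_r$ and its applications, *Acta Math. Acad. Sci. Hungar.* 29 (1977).

[PP] P. P. Petrushev, V. A. Popov, *Rational Approximation of Real Functions*, Cambridge University Press, 1987.

[PSS] D. Potapov, A. Skripka, F. Sukochev, Spectral shift function of higher order, *Invent. Math.* 193 (2013).

[PSST] D. Potapov, A. Skripka, F. Sukochev, A. Tomskova, Multilinear Schur multipliers and Schatten properties of operator Taylor remainders, *Adv. Math.* 320 (2017).

[PSTZ] D. Potapov, F. Sukochev, A. Tomskova, D. Zanin, Fréchet differentiability of the norm of $L_p$-spaces associated with arbitrary von Neumann algebras, *Trans. Amer. Math. Soc.* 371 (2019).

[PX] G. Pisier, Q. Xu, Non-commutative martingale inequalities, *Comm. Math. Phys.* 189 (1997).

[Ra] N. Randrianantoanina, Non-commutative martingale transforms, *J. Funct. Anal.* 194 (2002).

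[Ti] Y. Tian, Weak $(1,1)$ Schur multipliers and the Hörmander–Mikhlin–Schur theorem, arXiv:2610.20339.

[Ya] D. R. Yafaev, *Mathematical Scattering Theory: General Theory*, American Mathematical Society, 1992.
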